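# An elementary proof of the Hopf type theorem for self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alencar, Silva Neto and Zhou proved that an immersed self-shrinking sphere in $\mathbb R^3$ is round if $(|X|^2-4H^2)H^2$ is suitably controlled by the traceless second fundamental form. We prove this with one integration by parts, the Gauss–Bonnet formula and the Poincaré inequality. The proof uses no complex analysis, isothermal coordinates, unique continuation or information about the umbilic set. It needs only an $L^2$ coefficient in place of $L^p$, $p>2$, and it also gives their theorem for radial weights in arbitrary codimension.

## 1. Introduction

All immersions are smooth, and $\Sigma$ denotes a surface homeomorphic to the sphere. For an immersion $X:\Sigma\to\mathbb R^3$ with unit normal $\nu$, write
$$A=-d\nu,\qquad H=\operatorname{tr}A,\qquad \Phi=A-\tfrac H2 I .$$
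The immersion is a *self-shrinker* if $H=-\frac12\langle X,\nu\rangle$. Embedded self-shrinking spheres are round (Brendle [4]), but immersed ones need not be (Drugan [6]). We prove the following.

**Theorem 1.** *Let $X:\Sigma\to\mathbb R^3$ be an immersed self-shrinker homeomorphic to the sphere. Let $\varphi\in L^2(\Sigma)$ be non-negative, and let $G:[0,\infty)\to[0,\infty)$ satisfy $\limsup_{t\to0^+}G(t)/t<\infty$. If*
$$(|X|^2-4H^2)H^2\le\varphi^2\,G(|\Phi|)^2\tag{1}$$
*almost everywhere, then $X(\Sigma)$ is the round sphere of radius $2$ centered at the origin.*

The main theorem of Alencar, Silva Neto and Zhou [1, Theorem 1.2] is the case where $\varphi\in L^p_{\rm loc}$, $p>2$, and $G$ is locally integrable. Since $\Sigma$ is compact, Theorem 1 contains it.

### Previous proofs and related results

The proof in [1] starts with a local theorem [1, Theorem 1.1]: a function satisfying a Cauchy–Riemann inequality vanishes either identically or like $cz^k$. This is proved by an induction with singular integral estimates, following Carleman, Hartman–Wintner, Chern, Eschenburg–Tribuzy [7] and Alencar–do Carmo–Tribuzy [2]. It is applied to a weighted Hopf differential, and the Poincaré index theorem completes the proof.

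The shortest established route I know is the following. Hypothesis (1) implies $|\nabla H|\le\psi|\Phi|$ almost everywhere, with $\psi\in L^p$. For $p>2$, spheres satisfying this inequality are umbilical by Eschenburg and Tribuzy [7, Theorem 3]. Their theorem can be proved by the Carleman–Bers–Vekua similarity principle [10]; see [3] for a recent use of that method. A complete proof along these lines has four steps:

1. Construct isothermal coordinates.
2. Solve a $\bar\partial$-equation with $L^p$ data to obtain a continuous integrating factor.
3. Apply Weyl's lemma to find the local form of the Hopf differential at its zeros.
4. Count indices, or invoke the vanishing of holomorphic quadratic differentials on the sphere.

The work closest in method to ours is that of Catino, Roncoroni and Vezzoni [5]. They use a truncated Bochner formula and Gauss–Bonnet to show that the umbilic set of an immersed sphere has *positive area* if
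$$\limsup_{\varepsilon\to0}\ \varepsilon^{-2}\int_{\{|\Phi|<\varepsilon\}}|\nabla H|^2<8\pi .$$
Theorem 1 could be deduced from their result, but passing from positive area to the whole surface requires a further theorem, such as the real analyticity of self-shrinkers.

### What is new

We replace all four steps by the direct proof in Section 2 of the next statement. A *Codazzi tensor* is a smooth field $A$ of symmetric endomorphisms of $T\Sigma$ with $(\nabla_UA)V=(\nabla_VA)U$.

**Theorem 2.** *Let $A$ be a Codazzi tensor for a Riemannian metric on the sphere $\Sigma$, and put $H=\operatorname{tr}A$ and $\Phi=A-\frac H2I$. If*
$$\int_{\{\Phi\ne0\}}\frac{|\nabla H|^2}{|\Phi|^2}\,d\mu<\infty,\tag{2}$$
*then $A$ is a constant multiple of the identity.*

The idea is to test the Gauss–Codazzi equations against a truncation of $\log|\Phi|$. The Poincaré inequality absorbs the possibly sign-changing curvature term, and $\int K>0$ then forces the set of non-umbilic points to be empty. Logarithmic test functions are familiar from Moser's work on the Harnack inequality. For constant $H$, identity (4) below is the classical formula $\Delta\log|\Phi|=2K$.

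Besides the structure equations of a surface and the divergence theorem, we use only two facts. Here $K$ is the Gauss curvature, $d\mu$ is the area form and $\|\cdot\|$ is the $L^2(\Sigma)$ norm.

* **Gauss–Bonnet.** $\int_\Sigma K\,d\mu=4\pi$.
* **Poincaré inequality.** There is a constant $C_P$, depending only on the metric, such that $\|w-\bar w\|\le C_P\|\nabla w\|$ for every Lipschitz function $w$ on $\Sigma$, where $\bar w$ is the mean value of $w$.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 proves the general weighted theorem [1, Theorem 3.1]. Section 5 contains complements that are not used in either proof.

## 2. Proof of Theorem 2

Orient $\Sigma$, and suppose that the open set $\Omega=\{\Phi\ne0\}$ is not empty. Let $\kappa_1\ge\kappa_2$ be the eigenvalues of $A$, and put
$$\rho=\kappa_1-\kappa_2=\sqrt2\,|\Phi| .$$

**The identity.** On $\Omega$ the eigenvalues are distinct and smooth. Choose locally a positive orthonormal frame with $Ae_i=\kappa_ie_i$. It is unique up to a common sign, so the connection form $\omega=\langle\nabla e_1,e_2\rangle$ is defined on all of $\Omega$, as are the vector fields
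$$Y=-\omega(e_2)e_1+\omega(e_1)e_2,\qquad B=\frac{(e_1H)e_1-(e_2H)e_2}{\rho}.$$
We have $|B|=|\nabla H|/\rho$, so (2) says that $B\in L^2(\Omega)$. Since $\iota_Yd\mu=-\omega$, the structure equation $d\omega=-K\,d\mu$ says that $\operatorname{div}Y=K$.

The two components of the Codazzi equation $(\nabla_{e_1}A)e_2=(\nabla_{e_2}A)e_1$ are
$$e_1\kappa_2=\rho\,\omega(e_2),\qquad e_2\kappa_1=\rho\,\omega(e_1).\tag{3}$$
Differentiate $\rho=H-2\kappa_2$ along $e_1$ and $\rho=2\kappa_1-H$ along $e_2$. By (3), this gives $\nabla\log\rho=B+2Y$. Hence
$$\operatorname{div}(\nabla\log\rho-B)=2K\qquad\text{on }\Omega.\tag{4}$$

**The estimate.** For $\varepsilon>0$ let
$$w=\log\max(\rho/\varepsilon,1).$$
This function is Lipschitz on $\Sigma$ and has compact support in $\Omega$. Its gradient is $\nabla\log\rho$ on $\{\rho>\varepsilon\}$ and vanishes almost everywhere else. Multiplying (4) by $w$ and integrating by parts gives
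$$2\int_\Sigma Kw\,d\mu=-\|\nabla w\|^2+\int_{\{\rho>\varepsilon\}}\langle B,\nabla w\rangle\,d\mu .$$
Put $M_\varepsilon=\|B\|_{L^2(\{\rho>\varepsilon\})}+2C_P\|K\|$. By Gauss–Bonnet, Cauchy–Schwarz and the Poincaré inequality,
$$
\begin{aligned}
8\pi\bar w&=2\int_\Sigma Kw\,d\mu-2\int_\Sigma K(w-\bar w)\,d\mu\\
&\le-\|\nabla w\|^2+M_\varepsilon\|\nabla w\|\ \le\ \tfrac14M_\varepsilon^2 .
\end{aligned}\tag{5}
$$
Let $\varepsilon\downarrow0$. The right side stays bounded because $B\in L^2(\Omega)$. But $w\ge0$ increases to $+\infty$ at every point of the non-empty open set $\Omega$, so $\bar w\to\infty$. This is a contradiction.

Thus $A=\frac H2I$ everywhere. In any local orthonormal frame, the Codazzi equation now reads $(e_1H)e_2=(e_2H)e_1$. So $H$ is constant. ∎

## 3. Proof of Theorem 1

Let $X^\top$ be the tangential part of $X$. The equation $H=-\frac12\langle X,\nu\rangle$ gives $|X^\top|^2=|X|^2-4H^2$. Differentiating the same equation gives
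$$\nabla H=\tfrac12AX^\top=\tfrac14HX^\top+\tfrac12\Phi X^\top.\tag{6}$$

Put $q=|HX^\top|$, so that (1) reads $q\le\varphi\,G(|\Phi|)$. Choose $C,\delta>0$ with $G(t)\le Ct$ for $0<t\le\delta$. Treating the cases $|\Phi|\le\delta$ and $|\Phi|>\delta$ separately, we get
$$\frac q{|\Phi|}\le C\varphi+\frac{\max_\Sigma q}{\delta}\qquad\text{a.e. on }\{\Phi\ne0\}.\tag{7}$$
By (6) and (7), the function
$$\frac{|\nabla H|}{|\Phi|}\le\frac q{4|\Phi|}+\frac{|X|}2$$
is square integrable on $\{\Phi\ne0\}$. The shape operator is a Codazzi tensor, so Theorem 2 gives $A=cI$ with $c$ constant.

If $c=0$, then $\nu$ is constant and the closed surface $\Sigma$ is immersed in a plane, which is impossible. So $c\neq0$, and (6) gives $X^\top=0$. Therefore $X=-2H\nu=-4c\nu$. Differentiating yields $dX=4c^2\,dX$, so $|c|=\frac12$ and $|X|=2$. The image of $X$ is open and closed in the sphere $\{|x|=2\}$, and hence equals it. ∎

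## 4. Radial weights and arbitrary codimension

Let $F\in C^2(\mathbb R)$ and $f(x)=F(|x|^2)$. An immersion $X:\Sigma\to\mathbb R^{2+m}$ with mean curvature vector $\mathbf H$ has weighted mean curvature vector
$$\mathbf H_f=\mathbf H+(Df)^\perp=\mathbf H+2F'X^\perp .$$
Here and below, $F'$ and $F''$ are evaluated at $|X|^2$.

The next result is [1, Theorem 3.1] with $L^p$ replaced by $L^2$. As in [1], we assume that $X(\Sigma)$ lies in no proper affine subspace.

**Theorem 3.** *Suppose that $\nabla^\perp\mathbf H_f=0$, and that $\nu$ is a unit normal field with $\nabla^\perp\nu=0$. Let $\Phi$ be the traceless part of the shape operator of $\nu$. With $\varphi$ and $G$ as in Theorem 1, assume that almost everywhere*
$$\big|F'\langle\mathbf H_f,\nu\rangle-2\big(2F''+(F')^2\big)\langle X,\nu\rangle\big|\,|X^\top|\le\varphi\,G(|\Phi|).\tag{8}$$
*Then $X(\Sigma)$ lies in a round hypersphere. If moreover $\mathbf H\ne0$ and $\nu=\mathbf H/|\mathbf H|$, then $X$ is minimal in that hypersphere.*

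*Proof.* Since $\nu$ is parallel, its shape operator is $A=-d\nu$, and $A$ is a Codazzi tensor. The function $\lambda=\langle\mathbf H_f,\nu\rangle$ is constant, and
$$H:=\operatorname{tr}A=\lambda-2F'\langle X,\nu\rangle.$$
Differentiating and substituting $A=\frac H2I+\Phi$, we obtain
$$
\begin{aligned}
\nabla H&=-4F''\langle X,\nu\rangle X^\top+2F'AX^\top\\
&=\big[F'\lambda-2\big(2F''+(F')^2\big)\langle X,\nu\rangle\big]X^\top+2F'\,\Phi X^\top .
\end{aligned}
$$
Let $q$ be the left side of (8). It is continuous, so (7) holds as before. Since $|\nabla H|\le q+2|F'||X||\Phi|$, condition (2) follows. Theorem 2 gives $A=cI$, which means that $\nu+cX$ is constant.

If $c=0$, then $X(\Sigma)$ lies in a hyperplane, which is excluded. Hence $X=x_0-\nu/c$ for a fixed point $x_0$. So $X(\Sigma)$ lies in the hypersphere of center $x_0$ and radius $1/|c|$, and $\nu$ is normal to that hypersphere.

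The mean curvature vector of $X$ within the hypersphere is $\mathbf H-\langle\mathbf H,\nu\rangle\nu$. It vanishes when $\nu=\mathbf H/|\mathbf H|$. ∎

## 5. Complements

### 5.1. Sharpness of Theorem 2

Consider the spheroid $x_1^2+x_2^2+x_3^2/b^2=1$ with $0<b\ne1$, and let $r$ be the distance to its axis. Its principal curvatures are $b/W$ and $b/W^3$, where $W=\sqrt{1+(b^2-1)r^2}$. The only umbilics are the two poles. Near them, with $a=b|b^2-1|$,
$$\rho\sim ar^2,\qquad|\nabla H|\sim4ar,\qquad|B|\sim4/r .$$
Thus $|\nabla H|/|\Phi|\in L^p$ for every $p<2$, and the exponent in Theorem 2 cannot be lowered. I do not claim that it is optimal for self-shrinkers.

In this example $\bar w\sim\log(1/\varepsilon)$ and $M_\varepsilon^2\sim32\pi\log(1/\varepsilon)$. So (5) is asymptotically an equality.

### 5.2. A second proof of Theorem 2

There is another short argument if one grants the ingredients of Hopf's first proof [8]. These are that $\Sigma$ is conformally $\mathbb C\cup\{\infty\}$, and that, when the metric is $\alpha|dz|^2$, the function $P=\langle A\partial_z,\partial_z\rangle$ satisfies
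$$|\Phi|^2=8|P|^2/\alpha^2,\qquad P_{\bar z}=\alpha H_z/4 .$$
The integral in (2) therefore equals $8\int_{\{P\ne0\}}|P_{\bar z}/P|^2\,dx\,dy$.

Suppose that $\Phi\not\equiv0$, and choose $z$ so that $P(0)\ne0$. The function $u=zP$ is smooth on all of $\Sigma$, because $u=\zeta^3\langle A\partial_\zeta,\partial_\zeta\rangle$ in the coordinate $\zeta=1/z$.

The form $ds\wedge dt/(\varepsilon+s^2+t^2)$ on $\mathbb R^2=\mathbb C$ is exact, so its pullback by $u$ has integral zero over $\Sigma$. The set $\{u=0\}$ contributes nothing, since zeros at which the Jacobian $|u_z|^2-|u_{\bar z}|^2$ is nonzero are isolated. Hence
$$\int_{\{u\ne0\}}\frac{|u_{\bar z}|^2}{\varepsilon+|u|^2}\,dx\,dy=\int_{\{u\ne0\}}\frac{|u_z|^2}{\varepsilon+|u|^2}\,dx\,dy .$$
Both sides are finite by conformal invariance of the Dirichlet integral. Monotone convergence as $\varepsilon\downarrow0$ gives
$$\int_{\{P\ne0\}}\Big|\frac{P_{\bar z}}P\Big|^2dx\,dy=\int_{\{P\ne0\}}\Big|\frac1z+\frac{P_z}P\Big|^2dx\,dy=\infty,$$
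because $P_z/P$ is bounded near $0$. This contradicts (2). So $\Phi\equiv0$, and then $H_z\equiv0$. ∎

The vanishing of $\int J_u/|u|^2$, where $J_u$ is the Jacobian, is a device used by Kangasniemi and Onninen [9] to prove Liouville theorems. Applying it to $zP$ rather than to $P$ makes the contradiction immediate.

### 5.3. The local theorem of [1]

Our proofs do not need [1, Theorem 1.1]. For completeness we prove it by the classical integrating factor argument [10]; no novelty is claimed in this subsection. The regularity of $h$ is left implicit in [1]. We take $h$ continuous and in $W^{1,1}_{\rm loc}$, which includes $h\in C^1$.

**Proposition 4.** *Let $U\subset\mathbb C$ be open, and let $h:U\to\mathbb C$ be as above with $h(z_0)=0$. Suppose that $|h_{\bar z}|\le\varphi\,G(|h|)$ almost everywhere, where $\varphi\in L^p_{\rm loc}$, $p>2$, and $G$ is as in Theorem 1. Then near $z_0$ either $h\equiv0$, or $h=(z-z_0)^kh_k$ with $k\ge1$, $h_k$ continuous and $h_k(z_0)\ne0$.*

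*Proof.* We may assume $p<\infty$. With $C,\delta$ as in Section 3, take a disc $D\Subset U$ about $z_0$ on which $|h|\le\delta$. Put $a=h_{\bar z}/h$ on $D\cap\{h\ne0\}$ and $a=0$ elsewhere. Then $|a|\le C\varphi$ on $D$, so $a\in L^p$. Also $h_{\bar z}=ah$ almost everywhere in $D$, since the gradient of a Sobolev function vanishes almost everywhere on its zero set.

Choose $a_n\in C_c^\infty(D)$ with $a_n\to a$ in $L^p$. The functions $v_n=a_n*\frac1{\pi z}$ are smooth and satisfy $(v_n)_{\bar z}=a_n$. Since $p>2$, we have $1/z\in L^{p/(p-1)}_{\rm loc}$. By Hölder's inequality, $v_n$ converges uniformly on $D$ to a continuous function $v$. Moreover,
$$(e^{-v_n}h)_{\bar z}=e^{-v_n}(a-a_n)h\longrightarrow0\quad\text{in }L^1(D).$$
By Weyl's lemma, $e^{-v}h$ is holomorphic in $D$. It either vanishes identically or has a zero of finite order $k\ge1$ at $z_0$. Multiplying by $e^v$ gives the claim. ∎
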